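\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\di}{\operatorname{div}}
\newcommand{\va}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof.}\quad}
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\title{A short proof of the blow-up criterion for the compressible nematic liquid crystal flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang, Wang and Wen proved that a strong solution of the three-dimensional compressible nematic liquid crystal flow, with vacuum allowed, cannot break down while $\|\rho\|_{L^\infty_tL^\infty_x}$ and $\|\nabla d\|_{L^3_tL^\infty_x}$ stay finite. We give a short proof, in which the director and the velocity are estimated one at a time and the usual $H^1$ energy estimate for the velocity is not needed. The proof also weakens the viscosity restriction from $7\mu>9\lambda$ to $7\mu>\lambda$.
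\end{abstract}

\section{Introduction}

A nematic liquid crystal is a fluid whose rod-shaped molecules have a preferred local direction. In the simplified Ericksen--Leslie model of a compressible nematic occupying $\Omega\subset\R^3$, the density $\rho\ge0$, the velocity $u\in\R^3$ and the director $d\in S^2$ satisfy
\begin{align}
\rho_t+\di(\rho u)&=0,\label{mass}\\
\rho u_t+\rho u\cdot\nabla u+\nabla P(\rho)&=\mathcal Lu-\nabla d\cdot\Delta d,\label{mom}\\
d_t+u\cdot\nabla d&=\Delta d+|\nabla d|^2d.\label{dir}
\end{align}
Here $\mathcal L=\mu\Delta+(\mu+\lambda)\nabla\di$, and we assume
\begin{equation}\label{phys}
\mu>0,\qquad 2\mu+3\lambda\ge0,\qquad P:[0,\infty)\to\R\ \text{ is locally Lipschitz}.
\end{equation}
In particular $\mu+\lambda>0$. We consider two problems.

\smallskip
(1) The Cauchy problem: $\Omega=\R^3$, with $(\rho,u,\nabla d)$ decaying at infinity in the sense of the spaces below.

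(2) The Dirichlet--Neumann problem: $\Omega$ is bounded and smooth, with outer normal $\nu$, and $u=0$, $\partial_\nu d=0$ on $\partial\Omega$.
\smallskip

We write $\int$ for $\int_\Omega dx$ and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. The space $D^1_0\subset L^6$ is the completion of $C_c^\infty(\Omega)$ in the norm $\|\nabla\cdot\|_2$. We let $D^{2,p}=\{u\in L^1_{\rm loc}:\nabla^2u\in L^p\}$ and $D^2=D^{2,2}$. Fix $q\in(3,6]$. The initial data are those of \cite{HWW}:
\begin{equation}\label{data}
\begin{gathered}
0\le\rho_0\in L^1\cap H^1\cap W^{1,q},\quad u_0\in D^1_0\cap D^2,\quad \nabla d_0\in H^2,\quad |d_0|=1,\\
\mathcal Lu_0-\nabla P(\rho_0)-\nabla d_0\cdot\Delta d_0=\sqrt{\rho_0}\,\xi\quad\text{for some }\xi\in L^2.
\end{gathered}
\end{equation}

\begin{definition}\label{def}
A strong solution on $[0,T]$ is a triple $(\rho,u,d)$, with $\rho\ge0$ and $|d|=1$, that satisfies the initial and boundary conditions, solves \eqref{mass}--\eqref{dir} almost everywhere, and has the regularity
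\begin{gather*}
\rho\in C([0,T];H^1\cap W^{1,q}),\qquad \rho_t\in C([0,T];L^2\cap L^q),\\
u\in C([0,T];D^1_0\cap D^2)\cap L^2(0,T;D^{2,q}),\quad u_t\in L^2(0,T;D^1_0),\quad \sqrt\rho\,u_t\in L^\infty(0,T;L^2),\\
\nabla d\in C([0,T];H^2)\cap L^2(0,T;H^3),\qquad d_t\in C([0,T];H^1)\cap L^2(0,T;H^2).
\end{gather*}
\end{definition}

As in \cite[\S4]{HWW}, a finite $T_*>0$ is the \emph{maximal time} of a solution if the solution is strong on $[0,T]$ for each $T<T_*$ but does not extend to a strong solution on $[0,T_*]$.

\begin{theorem}\label{main}
Assume \eqref{phys}, \eqref{data} and $7\mu>\lambda$. If a strong solution of problem (1) or (2) has maximal time $T_*<\infty$, then
\begin{equation}\label{crit}
\lim_{T\uparrow T_*}\Big(\|\rho\|_{L^\infty(0,T;L^\infty)}+\|\nabla d\|_{L^3(0,T;L^\infty)}\Big)=\infty.
\end{equation}
\end{theorem}

Huang, Wang and Wen \cite[Theorem 1.3]{HWW} proved this when $7\mu>9\lambda$, which implies $7\mu>\lambda$. They also established local existence and uniqueness; that result is neither reproved here nor used in the proof of Theorem \ref{main}. Their companion paper \cite{HWW2} gives a criterion involving the deformation tensor, and X.~Huang and Y.~Wang \cite{HW} later obtained one of Serrin type.

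For constant $d$ the system is the compressible Navier--Stokes system. In that case the density criterion under $7\mu>\lambda$ is due to Sun, Wang and Zhang \cite{SWZ} and to Huang, Li and Xin \cite{HLX}, who also proved a Serrin criterion. Wen and Zhu \cite{WZ} reached $29\mu>3\lambda$ for the Cauchy problem.

The proof in \cite{HWW} follows the plan of \cite{SWZ}. It subtracts from $u$ a pressure corrector and derives for the remainder $w$ an evolution equation with nonlocal sources. Its central step is a simultaneous estimate of
$$\int\rho|u|^5,\qquad \int|\nabla w|^2,\qquad \int|\nabla d|^5,\qquad \int|\nabla^2d|^2.$$
A second coupled estimate then treats $\nabla d_t$ together with the material derivative $\dot u=u_t+u\cdot\nabla u$. Our argument needs neither coupled estimate, nor the evolution equation for $w$. It runs as follows.

\smallskip
\noindent(1) The energy inequality and $\nabla d\in L^3_tL^\infty_x$ already give $\nabla d\in L^\infty_tL^3_x$, with no further information on $u$. This observation decouples the system. See Lemma \ref{L3}.

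\noindent(2) The elastic stress is then a known force, and the \emph{dissipation} in the estimate of $\int\rho|u|^r$ gives $u\in L^r_tL^{3r}_x$ for some $r>3$. This is a subcritical Serrin class, so heat equation estimates control the director. See Lemmas \ref{serrin}--\ref{H2}.

\noindent(3) The same bound closes the estimate of $\int\rho|\dot u|^2$ directly. Thus the preliminary $H^1$ estimate of the velocity in \cite{SWZ,HWW} can be skipped. See Lemma \ref{hoff}.

\noindent(4) A logarithmic inequality bounds $\nabla\rho$. See Lemma \ref{dens}.

\begin{remark}{\rm
Several ingredients are borrowed. The multiplier $|u|^{r-2}u$ comes from Hoff \cite{Hoff} and Huang--Xin \cite{HX}, and we check its coercivity as in \cite{SWZ}. The energy estimate for $\dot u$ is Hoff's. The splitting $u=v+w$ and step (4) are from \cite{SWZ}; we apply them with the elastic stress added to the pressure. Inequality \eqref{prod} is the classical way to use Serrin's condition, and the Duhamel argument of Lemma \ref{lip} is a standard one. The contribution of this paper lies in steps (1) and (3) and in the order of estimates that they permit.}
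\end{remark}

In \S2 we recall the linear theory and prove the a priori estimates. In \S3 we deduce Theorem \ref{main}.

\section{A priori estimates}

\subsection{Linear estimates}

The following facts hold in both domains, with Neumann conditions in (b) when $\Omega$ is bounded.

\medskip
\noindent(a) \emph{The Lam\'e system.} For a matrix field $F\in L^2$, let $U\in D^1_0$ be the solution of $\mathcal LU=\di F$. For $2\le p\le6$, whenever the right sides are finite,
\begin{gather}
\|\nabla U\|_p\le C\|F\|_p,\qquad \|\nabla^2U\|_p\le C\|\di F\|_p,\label{lame}\\
\|\nabla U\|_\infty\le C+C\big(\|F\|_2+\|F\|_\infty\big)\log\big(e+\|\nabla^2U\|_q\big).\label{log}
\end{gather}
Estimate \eqref{log} combines the BMO bound for elliptic systems \cite{Acq} with an inequality of Brezis--Wainger type. See \cite[\S2]{SWZ} for all three estimates.

\medskip
\noindent(b) \emph{The Laplacian and the heat equation.} We have
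\begin{gather}
\|\nabla z\|_{H^{j+1}}\le C\big(\|\Delta z\|_{H^j}+\|\nabla z\|_2\big),\qquad j=0,1,2,\label{neu}\\
\|\nabla e^{t\Delta}z\|_\infty\le Ct^{-\frac12-\frac3{2p}}\|z\|_p,\qquad 0<t\le T_*,\quad 1\le p\le\infty.\label{heat}
\end{gather}
For \eqref{heat} in a bounded domain see \cite[Lemma 1.3]{Win}. If $z\in L^2(0,T;H^1)$ is a weak solution of $z_t-\Delta z\in L^2(0,T;L^2)$ with $z(0)\in H^1$, then $z\in C([0,T];H^1)\cap L^2(0,T;H^2)$; see \cite{LM}.

\medskip
\noindent(c) \emph{Transport.} Let $u\in L^1(0,T;W^{1,\infty})$ vanish on $\partial\Omega$, and let $1<p<\infty$. If $z\in L^\infty(0,T;L^p)$ solves $z_t+u\cdot\nabla z=h\in L^1(0,T;L^p)$, then $z\in C([0,T];L^p)$ and
\begin{equation}\label{trans}
\|z(t)\|_p\le\|z(0)\|_p+\int_0^t\big(\|\di u\|_\infty\|z\|_p+\|h\|_p\big)\,ds.
\end{equation}
This follows by integration along characteristics; see also \cite{DL}.

\subsection{The director and the Serrin bound}

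From now on we suppose that \eqref{crit} fails. With $g=|\nabla d|$ and $a(t)=\|g(t)\|_\infty$, this means
\begin{equation}\label{hyp}
\sup_{t<T_*}\|\rho(t)\|_\infty+\int_0^{T_*}a^3\,dt<\infty.
\end{equation}
Constants $C$ may depend on the solution and on $T_*$, but not on $t\in[0,T_*)$. We abbreviate $L^s(0,T_*;X)$ to $L^s_tX$. A dot denotes $\partial_t+u\cdot\nabla$.

We may assume $P(0)=0$. Conservation of mass and \eqref{hyp} give
\begin{equation}\label{rho}
\|\rho\|_p+\|P(\rho)\|_p\le C,\qquad 1\le p\le\infty.
\end{equation}
By the chain rule for Lipschitz functions, any first derivative of $P(\rho)$, including the material one, is bounded a.e.\ by $C$ times the modulus of the same derivative of $\rho$. Set
$$
A\nabla u=\mu\nabla u+(\mu+\lambda)(\di u)I,\qquad
S_{ij}=\big(P(\rho)-\tfrac12g^2\big)\delta_{ij}+\partial_id\cdot\partial_jd,\qquad \sigma=A\nabla u-S,
$$
so that $A\nabla z:\nabla z\ge\mu|\nabla z|^2$ for every vector field $z$. Equations \eqref{mom} and \eqref{dir} become
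\begin{equation}\label{sys}
\rho\dot u=\di\sigma,\qquad d_t-\Delta d=f:=g^2d-u\cdot\nabla d.
\end{equation}

\begin{lemma}\label{L3}
$\nabla u\in L^2_tL^2$ and $\nabla d\in L^\infty_t(L^2\cap L^3)$.
\end{lemma}

\pf Test \eqref{mom} with $u$ and \eqref{dir} with $-\Delta d$. The coupling terms cancel, and $\dot d\cdot\Delta d=|\dot d|^2$ because $d\cdot\dot d=0$. Hence
$$
\frac12\frac d{dt}\int(\rho|u|^2+g^2)+\mu\|\nabla u\|_2^2+\|\dot d\|_2^2\le\int P(\rho)\di u\le\frac\mu2\|\nabla u\|_2^2+C.
$$
This gives $\nabla u\in L^2_tL^2$ and $g\in L^\infty_tL^2$.

Now apply $\partial_k$ to \eqref{dir}, test with $g\,\partial_kd$, and sum over $k$. Since $d\cdot\partial_kd=0$, we have $\partial_k(g^2d)\cdot\partial_kd=g^4$. Integrating the transport term $\frac13u\cdot\nabla g^3$ by parts, we obtain
$$
\frac13\frac d{dt}\int g^3+\int g\big(|\nabla^2d|^2+|\nabla g|^2\big)
\le\int_{\partial\Omega}g\,\nu_j\,\partial_j\partial_kd\cdot\partial_kd+\int g^5+C\int|\nabla u|g^3.
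$$
There is no boundary integral when $\Omega=\R^3$. Otherwise extend $\nu$ smoothly. Each $\nabla d^\alpha$ is tangent to $\partial\Omega$, and differentiating $\nu_j\partial_jd^\alpha=0$ along it gives
$$\nu_j\,\partial_j\partial_kd\cdot\partial_kd=-\partial_k\nu_j\,\partial_jd\cdot\partial_kd.$$
So the boundary integral is at most $Ca^3$. Also $\int g^5\le a^3\|g\|_2^2\le Ca^3$, and $\int|\nabla u|g^3\le\|\nabla u\|_2^2+a^3\int g^3$. Therefore
$$
\frac d{dt}\int g^3\le C\|\nabla u\|_2^2+Ca^3\Big(1+\int g^3\Big),
$$
and Gronwall's inequality applies. \epf

The condition $7\mu>\lambda$ is used only in the next lemma.

\begin{lemma}\label{serrin}
$u\in L^r_tL^{3r}$ for some $r\in(3,4]$.
\end{lemma}

\pf Choose $r\in(3,4]$ such that
$$c:=\min\big\{\mu,\ (r-1)\mu-\tfrac14(r-2)^2(\mu+\lambda)\big\}>0.$$
This is possible because the second entry equals $(7\mu-\lambda)/4$ at $r=3$. Let $\varphi=|u|^{r-2}u\in D^1_0$. Completing the square in $\di u$, and using $|\nabla|u||\le|\nabla u|$, we find
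\begin{align*}
A\nabla u:\nabla\varphi
&=|u|^{r-2}\Big[\mu|\nabla u|^2+(r-2)\mu|\nabla|u||^2+(\mu+\lambda)\di u\Big(\di u+(r-2)\frac u{|u|}\cdot\nabla|u|\Big)\Big]\\
&\ge|u|^{r-2}\Big[\mu|\nabla u|^2+\Big((r-2)\mu-\tfrac14(r-2)^2(\mu+\lambda)\Big)|\nabla|u||^2\Big]\ge c|u|^{r-2}|\nabla u|^2.
\end{align*}
Put $D=\int|u|^{r-2}|\nabla u|^2$ and $\ell=3r/(r+1)$. Sobolev's inequality for $|u|^{r/2}$ gives $\|u\|_{3r}^r\le CD$. Test $\rho\dot u=\di\sigma$ with $\varphi$ and use H\"older's inequality with $\frac12+\frac{r-2}{6r}+\frac1\ell=1$:
$$
\frac1r\frac d{dt}\int\rho|u|^r+cD\le\int S:\nabla\varphi
\le CD^{\frac12}\|u\|_{3r}^{\frac{r-2}2}\|S\|_\ell
\le CD^{1-\frac1r}\|S\|_\ell\le\frac c2D+C\|S\|_\ell^r.
$$
By \eqref{rho} and Lemma \ref{L3},
$$
\|S\|_\ell^r\le C+C\Big(a^{2\ell-3}\int g^3\Big)^{r/\ell}\le C+Ca^{r-1}.
$$
The right side is integrable, since $r-1\le3$. Hence so is $D$. \epf

Let $K(t)=1+\|u(t)\|_{3r}^r$, so that $K\in L^1(0,T_*)$. Since $2r/(r-1)\le r$, the inequalities of H\"older and Young give, for every $\va>0$,
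\begin{equation}\label{prod}
\int|u|^2|z|^2\le\|u\|_{3r}^2\|z\|_2^{2-\frac2r}\|z\|_6^{\frac2r}\le\va\|z\|_6^2+C_\va K\|z\|_2^2.
\end{equation}

\begin{lemma}\label{lip}
$\nabla d\in L^\infty_tL^\infty$. Consequently $S\in L^\infty_t(L^2\cap L^\infty)$.
\end{lemma}

\pf Let $N(T)=\sup_{[0,T]}a$, which is finite for $T<T_*$. For $0<\tau\le t\le T$, apply Duhamel's formula to $d_t-\Delta d=f$ on $[t-\tau,t]$. By \eqref{heat} and $|d|=1$,
\begin{align*}
a(t)&\le C\tau^{-\frac12}+CN(T)\int_{t-\tau}^t\Big[(t-s)^{-\frac12}a(s)+(t-s)^{-\frac12-\frac1{2r}}\|u(s)\|_{3r}\Big]ds\\
&\le C\tau^{-\frac12}+C\big(\tau^{\frac16}+\tau^{\frac{r-3}{2r}}\big)N(T).
\end{align*}
The last step is H\"older's inequality in time, with \eqref{hyp} and Lemma \ref{serrin}. Fix $\tau<T_*$, independent of $T$, so small that the coefficient of $N(T)$ is at most $\frac12$. Then $N(T)\le2N(\tau)+C\tau^{-1/2}$ for all $T<T_*$. \epf

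\begin{lemma}\label{H2}
$\nabla^2d\in L^\infty_tL^2\cap L^2_tH^1$, and $\nabla f,\ \nabla d_t,\ \dot S\in L^2_tL^2$.
\end{lemma}

\pf Since $\partial_\nu d_t=0$ on $\partial\Omega$,
$$\frac d{dt}\|\Delta d\|_2^2=-2\int\nabla\Delta d:\nabla d_t\le-\|\nabla\Delta d\|_2^2+\|\nabla f\|_2^2.$$
As $g$ is bounded, $|\nabla f|\le C(g+|\nabla u|+|\nabla^2d|+|u||\nabla^2d|)$. Use \eqref{prod} with $z=\nabla^2d$ and $\va$ small, together with \eqref{neu}, to obtain
$$
\frac d{dt}\|\Delta d\|_2^2+\frac12\|\nabla\Delta d\|_2^2\le CK\big(1+\|\Delta d\|_2^2\big)+C\|\nabla u\|_2^2.
$$
Gronwall's inequality and \eqref{neu} give the first assertion. By \eqref{prod} again, $|u||\nabla^2d|\in L^2_tL^2$. Hence $\nabla f$ and $\nabla d_t=\nabla\Delta d+\nabla f$ lie in $L^2_tL^2$. Finally, $\dot\rho=-\rho\di u$ gives $|\dot S|\le C(|\nabla u|+|\nabla d_t|+|u||\nabla^2d|)$. \epf

\subsection{The material derivative and the density}

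Let $E(t)=\int\rho|\dot u|^2$. Definition \ref{def} implies that $E\in L^\infty(0,T)$ and $\dot u\in L^2(0,T;D^1_0)$ for each $T<T_*$. By \eqref{rho} and the inequalities of H\"older and Sobolev,
\begin{equation}\label{rhou}
\|\rho\dot u\|_p\le CE^{\frac12}\quad(\tfrac65\le p\le2),\qquad
\|\rho\dot u\|_p\le C\|\nabla\dot u\|_2\quad(\tfrac65\le p\le6).
\end{equation}
At each time write $u=v+w$, where $v,w\in D^1_0$ solve
$$\mathcal Lv=\di S,\qquad \mathcal Lw=\di\sigma=\rho\dot u.$$
Estimate \eqref{lame}, Lemma \ref{lip}, and testing the second equation with $w$ give, for $2\le p\le6$,
\begin{equation}\label{vw}
\|\nabla v\|_p\le C,\qquad \|\nabla w\|_2\le C\|\rho\dot u\|_{6/5},\qquad \|\nabla^2w\|_p\le C\|\rho\dot u\|_p.
\end{equation}
Neither $v$ nor $w$ will be differentiated in time.

\begin{lemma}\label{hoff}
$\sqrt\rho\,\dot u\in L^\infty_tL^2$ and $\nabla\dot u\in L^2_tL^2$.
\end{lemma}

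\pf \emph{Step 1. The derivative of $E$.} Let $T<T_*$. By Definition \ref{def} and \eqref{mass}, we have $\sigma\in L^\infty(0,T;H^1)$, $\sigma_t\in L^2(0,T;L^2)$ and $\rho_t\in C([0,T];L^{3/2})$. Let a superscript $+$ denote evaluation at time $t+\tau$. From $\rho\dot u=\di\sigma$ we get the identity
$$
E^+-E=-\int(\sigma^+-\sigma):\nabla(\dot u^++\dot u)-\int(\rho^+-\rho)\,\dot u^+\cdot\dot u.
$$
Divide by $\tau$ and let $\tau\to0$. Both terms on the right converge in $L^1$ in time. Thus $E\in W^{1,1}(0,T)$, and by \eqref{mass},
\begin{equation}\label{E1}
\frac12E'=-\int\sigma_t:\nabla\dot u-\frac12\int\rho_t|\dot u|^2
=-\int\sigma_t:\nabla\dot u-\int\di\sigma\cdot(u\cdot\nabla\dot u).
\end{equation}
For $z\in C_c^\infty(\Omega)$, two integrations by parts show that
$$
\int\di\sigma\cdot(u\cdot\nabla z)=\int(u\cdot\nabla\sigma+\sigma\di u):\nabla z-\int\sigma_{ij}\,\partial_ju_k\,\partial_kz_i.
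$$
Since $\sigma,\nabla u\in H^1$ and $u\in L^\infty$, this extends by density to $z=\dot u\in D^1_0$. So \eqref{E1} gives
$$\frac12E'\le-\int\dot\sigma:\nabla\dot u+C\int|\sigma||\nabla u||\nabla\dot u|.$$
Now $|\dot\sigma-A\nabla\dot u|\le C|\nabla u|^2+|\dot S|$, $|\sigma|\le C|\nabla u|+|S|$, and $\|S\|_4\le C$. By Young's inequality,
\begin{equation}\label{E2}
E'+\mu\|\nabla\dot u\|_2^2\le C\big(\|\nabla u\|_4^4+\|\dot S\|_2^2+1\big).
\end{equation}

\emph{Step 2. The quartic term.} Integrate by parts, using $u\in D^1_0$ and $\nabla w\in H^1$:
$$
\|\nabla w\|_4^4=\int|\nabla w|^2\nabla w:(\nabla u-\nabla v)
\le C\int|u||\nabla w|^2|\nabla^2w|+\|\nabla w\|_4^3\|\nabla v\|_4.
$$
By Young's inequality and \eqref{vw}, $\|\nabla u\|_4^4\le C+C\int|u|^2|\nabla^2w|^2$. Moreover, \eqref{rhou} and \eqref{vw} give $\|\nabla^2w\|_2^2\le CE$ and $\|\nabla^2w\|_6\le C\|\nabla\dot u\|_2$. Therefore \eqref{prod}, with $z=\nabla^2w$, yields
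$$\|\nabla u\|_4^4\le C+C\va\|\nabla\dot u\|_2^2+C_\va KE.$$
For small $\va$, \eqref{E2} becomes
$$E'+\frac\mu2\|\nabla\dot u\|_2^2\le CKE+C\big(\|\dot S\|_2^2+1\big).$$
We conclude by Lemma \ref{H2} and Gronwall's inequality. \epf

\begin{lemma}\label{dens}
$\nabla\rho\in L^\infty_t(L^2\cap L^q)$, $\nabla u\in L^\infty_tH^1\cap L^2_tL^\infty$, and $\nabla^2u\in L^2_tL^q$.
\end{lemma}

\pf Put
$$y=e+\|\nabla\rho\|_2+\|\nabla\rho\|_q,\qquad b=1+\|\nabla\dot u\|_2+\|\nabla^2d\|_{H^1}.$$
Then $b\in L^2(0,T_*)$ by Lemmas \ref{H2} and \ref{hoff}. Let $p\in\{2,q\}$. By \eqref{rhou}, \eqref{vw} and Sobolev's inequality, $\|\nabla w\|_\infty+\|\nabla^2w\|_p\le Cb$. Since $|\nabla S|\le C(|\nabla\rho|+|\nabla^2d|)$, \eqref{lame} gives $\|\nabla^2v\|_p\le C(b+y)$. Applying \eqref{log} to $v$, we obtain
\begin{equation}\label{du}
\|\nabla^2u\|_p\le C(b+y),\qquad \|\nabla u\|_\infty\le C(b+\log y).
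\end{equation}
By \eqref{mass}, $z=\nabla\rho$ solves $z_t+u\cdot\nabla z=h$ with $|h|\le C(|\nabla u||\nabla\rho|+|\nabla^2u|)$. So \eqref{trans} and \eqref{du} imply
$$y(t)\le Y(t):=y(0)+C\int_0^t(b+\log y)\,y\,ds.$$
Then $(\log Y)'\le C(b+\log Y)$, so $y$ is bounded. The two $L^2_t$ bounds follow from \eqref{du}. Lastly, by \eqref{lame}, \eqref{rhou} and \eqref{vw}, $\|\nabla u\|_{H^1}\le C(E^{1/2}+\|S\|_{H^1})\le C$. \epf

\section{Proof of Theorem \ref{main}}

Under \eqref{hyp}, we show that the solution has the regularity of Definition \ref{def} on the closed interval $[0,T_*]$. This contradicts the maximality of $T_*$. Write $C_tX=C([0,T_*];X)$.

\medskip
\noindent\emph{Step 1. The velocity and the density.} By Lemma \ref{dens}, $u$ is bounded and $u\cdot\nabla u\in L^\infty_tH^1_0$. Lemma \ref{hoff} then gives $u_t\in L^2_tD^1_0$ and $\sqrt\rho\,u_t\in L^\infty_tL^2$. In particular $u\in C_tD^1_0$. By \eqref{mass}, $\rho_t\in L^\infty_tL^2$. Fact (c), applied to $\rho$ and $\nabla\rho$ on $(0,T_*)$, gives $\rho\in C_t(H^1\cap W^{1,q})$.

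\medskip
\noindent\emph{Step 2. The director.} Since $u$ and $g$ are bounded, $f$ and $d_t=\Delta d+f$ belong to $L^\infty_tL^2$, and
\begin{align*}
|f_t|&\le C\big(|d_t|+|\nabla d_t|+g|u_t|\big),\\
|\nabla^2f|&\le C\big(|\nabla^3d|+|\nabla^2d|^2+(1+|\nabla u|)|\nabla^2d|+|\nabla^2u|\big).
\end{align*}
We have $\|gu_t\|_2\le\|g\|_3\|u_t\|_6$, and the Gagliardo--Nirenberg inequality gives $\|\nabla^2d\|_4^2\le Ca\|\nabla d\|_{H^2}$. Hence Lemmas \ref{H2} and \ref{dens} show that $f_t\in L^2_tL^2$ and $f\in L^2_tH^2$. By interpolation \cite{LM}, $f\in C_tH^1$.

The function $z=d_t$ is a weak solution of $z_t-\Delta z=f_t$ with $z(0)\in H^1$. By (b), $d_t\in C_tH^1\cap L^2_tH^2$. Thus $\nabla d\in C_tL^2$ and $\Delta d=d_t-f\in C_tH^1\cap L^2_tH^2$. Now \eqref{neu} gives $\nabla d\in C_tH^2\cap L^2_tH^3$. The constraint $|d|=1$ and the Neumann condition hold at $T_*$ by continuity.

\medskip
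\noindent\emph{Step 3. Continuity of $\nabla^2u$ and $\rho_t$.} Let $m=\rho\dot u$. Then $m\in L^2_tH^1_0$, because $\nabla\rho\in L^\infty_tL^3$ and $\dot u\in L^2_tD^1_0$. Also $m_t=\di\sigma_t\in L^2_tH^{-1}$, because $|\sigma_t|\le C(|\nabla u_t|+|\rho_t|+|\nabla d_t|)$. Therefore $m\in C_tL^2$ by \cite{LM}.

Composition with a Lipschitz function vanishing at $0$ is a continuous map of $H^1$ into itself \cite{MM}. (On $\R^3$, use this on balls and bound the tails by the Lipschitz constant.) Hence $\nabla P(\rho)\in C_tL^2$, and
$$\mathcal Lu=m+\nabla P(\rho)+\nabla d\cdot\Delta d\in C_tL^2.$$
By \eqref{lame}, $u\in C_t(D^1_0\cap D^2)$. Since $q\le6$, it follows that $\rho_t=-u\cdot\nabla\rho-\rho\di u\in C_t(L^2\cap L^q)$.

Together with $\nabla^2u\in L^2_tL^q$, this verifies every requirement of Definition \ref{def} on $[0,T_*]$. Theorem \ref{main} is proved. \epf

\begin{remark}{\rm
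The state at $T_*$ again satisfies \eqref{data}. Indeed, $\rho(T_*)\in L^1$ by Fatou's lemma. By Lemma \ref{hoff}, $\sqrt\rho\,\dot u$ converges weakly in $L^2$ to some $\xi_*$ along a sequence $t_n\uparrow T_*$. Since $\sqrt{\rho(t_n)}$ converges uniformly, $m(T_*)=\sqrt{\rho(T_*)}\,\xi_*$. Local existence \cite[Theorem 1.2]{HWW} therefore continues the solution beyond $T_*$. So Theorem \ref{main} also holds if $T_*$ is defined as the supremum of the existence times.}
\end{remark}

\end{document}
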